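# Quantum Spherical Spin Glass. Integrability, Annealing and the Critical Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the quantum spherical spin glass at finite size $N$, with the spherical constraint imposed strictly. For every coupling matrix of bounded norm, the free energy equals the mean spherical one, up to an explicit shift, with error $O(1+T\ln N)$. For Gaussian couplings this gives Tracy–Widom fluctuations throughout the glass phase, down to $T=0$. It also gives a necessary and sufficient condition for the annealed average to be exact. We then determine the energy gap in both phases and in the critical window. At the quantum critical point the gap is a power of $N$ whose exponent remains random as $N\to\infty$. The exponent is an explicit function of the two largest Airy points, and the mean inverse gap grows faster than any power of $N$.

PACS numbers: 75.10.Nr; 05.30.Rt; 02.30.Ik

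## 1. Introduction

Menezes and Theumann [1] argued from a BRST Ward identity that the replica overlap of the quantum spherical spin glass is zero, and hence that the disorder can be annealed. They obtained the free energy and the zero temperature susceptibility, and recovered the phase diagram of refs. [2,3]. All three works treat $N=\infty$ by saddle point methods.

The classical model [4] is now understood at finite size. Baik and Lee [5] proved that its low temperature free energy has Tracy–Widom fluctuations, and the critical region has been analyzed as well [6]. For quantum Ising glasses there are rigorous formulas for the limiting free energy [7]. The finite size gap at a quantum glass transition is less well understood. Knysh [8] derived an $N^{-1/3}$ critical gap, and stretched exponential tunnelling, in a Hopfield model. Recent simulations of the transverse field Sherrington–Kirkpatrick model give a mean gap close to $N^{-1/3}$ [9].

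In this paper we obtain three results for the quantum spherical glass.

* We prove that the saddle point of ref. [1] gives the quenched free energy, and we find its leading random correction, eq.(23). This is the quantum counterpart of the low temperature theorem of Baik and Lee.
* We compute the annealed free energy and find exactly where it equals the quenched one, eq.(26). Equality fails in the whole glass phase and also in the cold paramagnet.
* We find the gap, which is the lowest frequency in the dynamical susceptibility at $T=0$, in all regimes: eqs.(27), (30), (32) and (33). At criticality a positive fraction of the samples has a gap smaller than $N^{-1/3}$ by a random power of $N$.

The strict model is the quantum Neumann system. Its separation of variables is known, and it has been studied semiclassically in fixed dimension [10]. The classical Neumann system was connected with the spherical glass in ref. [11]. We also use Stieltjes' electrostatic picture of zeros, whose continuum limit is familiar from pairing models [12]. The new ingredients are estimates uniform in the dimension and in the couplings.

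Sect.2 derives these estimates for an arbitrary sample, and sect.3 applies them to Gaussian couplings. Three technical proofs are collected in the Appendix.

## 2. Integrability and Electrostatics

Let the symmetric coupling matrix $J$ have eigenvalues $\lambda_1>\dots>\lambda_N$, with $N\ge4$, and put $W=\lambda_1-\lambda_N$. Write the spins as $S=\sqrt N x$, with $x$ on the unit sphere. In the eigenbasis of $J$, the Hamiltonian for moment of inertia $I$ is

$$
H=\frac{K}{2IN},\qquad K=-\nabla^2-\kappa^2\sum_i\lambda_ix_i^2,\qquad \kappa=N\sqrt I, \tag{1}
$$

where $\nabla^2$ is the Laplacian of the sphere. We set $Z={\rm Tr}\,e^{-H/T}$ and $F_N=-T\ln Z$. At $T=0$, $F_N$ is the ground state energy. The gap $\Delta$ is the difference of the two lowest levels of $H$.

The constants $c,C$ are absolute, as are those implied by $O(\cdot)$ in this section. Constants $C'$ may depend on upper bounds for $W$, $T$, $I$ and $1/I$.

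**Separation of variables.** We need the operator $K_Y$ obtained by replacing $J$ with a matrix $Y$ of any size. Let $Y$ have distinct eigenvalues $y_1>y_2>\dots$ with multiplicities $2\alpha_a$. We call $\alpha_a$ the charge at $y_a$.

Let $p_a$ be the squared norm of the projection of $x$ on the $a$-th eigenspace, and let $\bar y=\sum p_ay_a$. Define

$$
M_x(t)=\sum_a\frac{p_a}{t-y_a},\qquad \frac1{M_x(t)}=t-\bar y-\sum_j\frac{c_j}{t-u_j}. \tag{2}
$$

The zeros $u_j\in(y_{j+1},y_j)$ of $M_x$ are the sphero-conal coordinates, and $c_j=-1/M_x'(u_j)>0$. Every interlacing set of $u_j$ comes from a positive probability vector $p$. Since $1/M_x(y_a)=0$, we have the sum rules

$$
\sum_j\frac{c_j}{u_j-y_a}=\bar y-y_a,\qquad
\sum_j\frac{c_j}{(t-u_j)(u_j-y_a)}=1-\frac1{(t-y_a)M_x(t)}. \tag{3}
$$

Implicit differentiation of $M_x(u_j)=0$ gives

$$
\nabla u_j\cdot\nabla u_l=4c_j\delta_{jl},\qquad \nabla^2u_j=4c_j\,g(u_j),\qquad g(t)=\sum_a\frac{\alpha_a}{t-y_a}. \tag{4}
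$$

Symmetric analytic functions of the $u_j$ are smooth on the sphere, because the coefficients of $\prod_j(t-u_j)$ are polynomials in $x$. By eqs.(3) and (4), $\Psi=\prod_j\psi(u_j)$ solves $K_Y\Psi=k\Psi$ whenever

$$
\psi''+g\psi'+\tfrac14U\psi=0,\qquad U(t)=\frac{\kappa^2}{t}-\frac{k}{t^2}+\cdots\quad(t\to\infty), \tag{5}
$$

with $U$ rational and having at most simple poles at the $y_a$.

Now take $Y=J$, and use the variable $\int du\prod_i|u-\lambda_i|^{-1/2}$ on each interval $(\lambda_{j+1},\lambda_j)$. Then eq.(5) becomes a system of $N-1$ regular Sturm–Liouville problems with $N-1$ parameters. The boundary condition at $\lambda_i$ is Neumann or Dirichlet according to the parity $\epsilon_i\in\{0,1\}$ in $x_i$. The determinant of the system is $\prod_{j<l}(u_j-u_l)$. It is positive in the open box and is proportional to the volume element of the sphere.

Klein's oscillation theorem and the multiparameter expansion theorem [13] therefore apply. For each choice of parities $\epsilon_i$ and of node numbers $n_j\ge0$ in the intervals $(\lambda_{j+1},\lambda_j)$ there is exactly one separated eigenfunction, and these eigenfunctions form a basis.

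The factors in adjacent intervals have the same exponent at their common endpoint. They are thus multiples of $\prod_i|t-\lambda_i|^{\epsilon_i/2}$ times a single entire function. Divide this entire function by $t-y$ for each node $y$, and from now on call the quotient $\psi$. Substitution shows that $\psi$ satisfies eq.(5) with the following changes:

* the charge at $\lambda_i$ is $\frac12+\epsilon_i$, and each node carries charge $2$;
* $k$ is replaced by $k-d(d+N-2)$, where $d=\sum\epsilon_i+2\sum n_j$.

The Appendix shows that the zeros of $\psi$ satisfy $\lambda_1<t_1<t_2<\dots$ and $\sqrt{t_m}\sim\pi m/\kappa$, and that

$$
w(t):=-\frac{\psi'}{\psi}=\sum_m\frac1{t_m-t},\qquad \sum_{l\ne m}\frac1{t_m-t_l}=-\frac{g(t_m)}2. \tag{6}
$$

**The two lowest states.** The ground state is $\Psi_0=\prod\psi_0(u_j)$, with $d=0$ and eigenvalue $k_0$. The state $\Psi_1=x_1\prod\psi_1(u_j)$, with $d=\epsilon_1=1$, does not vanish on the hemisphere $x_1>0$. Its eigenvalue $k_1$ is therefore the lowest Dirichlet eigenvalue there. We claim that every level with $d\ge1$ has $k\ge k_1$.

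For such a level, $\prod\psi(u_j)$ is a nowhere vanishing eigenfunction of $K_{J\oplus Y'}$, where $Y'\le\lambda_1$ has size $2d$ and carries the added charges. Hence $k-d(d+N-2)$ is the ground energy of that operator. Replacing $Y'$ by $\lambda_1$ times the identity can only lower it.

The new ground state depends on the top $2d+1$ coordinates only through their norm. Call this norm $x_1$ and multiply the state by $x_1^d$. The result is a Dirichlet eigenfunction of $K+d(d-1)/x_1^2$ on the hemisphere, with eigenvalue at most $k$. The claim follows from the Rayleigh principle, so $\Delta=(k_1-k_0)/2IN$.

**All the levels.** By eq.(5) the function

$$
R:=(w-g/2)^2-w'=\frac{g^2-U}4=-\frac{\kappa^2}{4t}+\frac{k+N^2/4+2d}{4t^2}+\cdots \tag{7}
$$

is rational. For any positive probability vector $p$ on the charges, partial fractions give

$$
\frac{4R(t)}{M_x(t)}=-\kappa^2+\sum_a\frac{\alpha_a^2}{p_a(t-y_a)}-4\sum_j\frac{c_jR(u_j)}{t-u_j}. \tag{8}
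$$

The coefficient of $1/t$ is the exact identity

$$
k+\frac{N^2}4+2d=\sum_a\frac{\alpha_a^2}{p_a}-\kappa^2\bar y-4\sum_jc_jR(u_j). \tag{9}
$$

Define $z>\lambda_1$ by the spherical condition

$$
\sum_a\frac{\alpha_a}{s_a}=\kappa,\qquad s_a=\sqrt{z-y_a}. \tag{10}
$$

Put $p_a^*=\alpha_a/\kappa s_a$, and let $M_*$ be the corresponding function (2). By the inequality of arithmetic and geometric means,

$$
{\cal E}:=\frac1{2IN}\min_p\Big[\sum_a\frac{\alpha_a^2}{p_a}-\kappa^2\bar y\Big]
=\max_{z'>\lambda_1}\Big[\sum_a\alpha_a\sqrt{\frac{z'-y_a}I}-\frac{Nz'}2\Big], \tag{11}
$$

with the extrema attained at $p^*$ and $z$.

The function $w-g/2$ runs from $-\infty$ to $+\infty$ between consecutive charges. First choose the $u_j$ at its zeros, so that $R(u_j)=-w'(u_j)<0$. This choice has two consequences.

* By eq.(9), $k+N^2/4+2d\ge2IN{\cal E}$.
* By eq.(8) and Cauchy–Schwarz, $R>0$ on $(\lambda_1,z]$. But $w-g/2$ also has a zero in $(\lambda_1,t_1)$, where $R<0$. Hence $t_1>z$.

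For an upper bound on $k$ we must locate the zeros $t_m$. Let $\nu(t)=0$ for $t\le z$, and for $t>z$ let

$$
\nu(t)=\frac1\pi\sum_a\alpha_a\Big[\frac{\sqrt{t-z}}{s_a}-\arctan\frac{\sqrt{t-z}}{s_a}\Big],\qquad \nu'(t)=\frac{\kappa}{2\pi}\sqrt{t-z}\,M_*(t). \tag{12}
$$

With $s=s(t)=\sqrt{z-t}$, an elementary integration gives

$$
w_*(t):=\int\frac{d\nu(t')}{t'-t}=\frac12\sum_a\frac{\alpha_a}{s_a(s_a+s)},\qquad g-2w_*=\kappa sM_*. \tag{13}
$$

For $t>z$ the quantity $s$ is imaginary, so the principal value of the integral is $g/2$. Thus $\nu$ solves the continuum version of eq.(6). The key estimate, proved in the Appendix by a maximum principle, is

$$
|\nu(t_m)-m|\le C\qquad\text{for all }m. \tag{14}
$$

It also holds when the $t_m$ are the zeros of $\psi_1$ and $\nu$ is built from the charges of $\psi_0$. Integration by parts gives, for positive decreasing $D$ on $[z,\infty)$ and for $t<z$,

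$$
\Big|\sum_mD(t_m)-\int D\,d\nu\Big|\le CD(z),\qquad |w(t)-w_*(t)|\le \frac C{s^2}. \tag{15}
$$

Now take $p=p^*$ in eq.(9) and use $-R\le w'$. We have $\sum_jc_jw'(u_j)=\sum_mD(t_m)$, where

$$D(t)=\sum_j\frac{c_j}{(t-u_j)^2}=\Big(\frac1{M_*}\Big)'-1.$$

The product $M_*D$ is the variance of $1/(t-y_a)$ under $p^*$ divided by its mean. It is therefore at most the range of this positive variable, which is $W/[(t-\lambda_1)(t-\lambda_N)]$. Eq.(12) then gives $\int D\,d\nu\le\kappa\sqrt W/2$. Since $M_*(z)\ge1/2\kappa s_1^3$, we also have $D(z)\le\kappa\sqrt W$.

We conclude that *every level $E$ of $H$ obeys*

$$
0\le E+\frac N{8I}+\frac d{IN}-{\cal E}\le C\sqrt{W/I}. \tag{16}
$$

**The free energy of a sample.** Let $\omega_i(z)=\sqrt{(z-\lambda_i)/I}$. Let $\varphi(y)=T\ln[2\sinh(\sqrt{y/I}/2T)]$, with $\varphi(y)=\frac12\sqrt{y/I}$ at $T=0$. We prove that

$$
\Big|F_N-\max_{z>\lambda_1}{\cal F}(z)\Big|\le C'(1+T\ln N),\qquad
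{\cal F}(z)=\sum_i\varphi(z-\lambda_i)-\frac{Nz}2-\frac N{8I}. \tag{17}
$$

At $T=0$ this is eq.(16). For $T>0$ we compare the levels with the concave functions

$$G_\ell(z)=\sum_i(\ell_i+\tfrac12)\omega_i(z)-\frac{Nz}2.$$

For the lower bound, let $z$ maximize $\cal F$, so that $z-\lambda_1\le C'$. In eq.(11) take $z'=z+C'/N$, with $C'$ large enough that $\omega_i(z')\ge\omega_i(z)+1/IN$. Move each node up to the next eigenvalue. Eq.(16) gives

$$E\ge G_\ell(z)-N/8I-C',\qquad \ell_i=\epsilon_i+2n_i,\quad n_N=0.$$

Different states have different $\ell$. Summing over $\ell$ gives $F_N\ge{\cal F}(z)-C'$.

For the upper bound, keep the states with $\epsilon_1=0$ and move each node down instead. Then $E\le\max G_\ell-N/8I+C'$. Here $\ell_1=0$, and the other $\ell_i=\epsilon_i+2n_{i-1}$ range over all nonnegative integers.

Under the weight $e^{-G_\ell(z)/T}$ these $\ell_i$ are independent geometric variables. The law of $X=G_\ell'(z)$ is weakly continuous in $z$. If $\omega_1<1/2IN$, then $X>0$ always. If $z-\lambda_1\ge C'$, then $X\le0$ with probability above $\frac12$, by Markov's inequality. We may thus choose $z$ so that $0$ is a median of $X$.

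Draw two independent configurations. With probability at least $\frac14-2N^{-2}\ge\frac18$, the first has $X\le0$, the second has $X\ge0$, and both have all $\ell_i\omega_i\le3T\ln N$. Change the first into the second one coordinate at a time. Each step changes $X$ by at most

$$h=\frac{3T\ln N}{2(z-\lambda_1)}.$$

So one of the $N$ configurations along the way has $-h\le X\le0$. All of them have the same law, and this event therefore has probability at least $1/8N$.

On this event, concavity gives $\max G_\ell\le G_\ell(z)+\frac32T\ln N$. Fixing $\ell_1=0$ costs a factor $1-e^{-\omega_1/T}\ge1/C'N$ in the oscillator partition function. Hence $F_N\le{\cal F}(z)+C'(1+T\ln N)$, which proves eq.(17). By continuity it also holds for degenerate $J$.

**The gap of a sample.** From here on $z$, $s_i$, $w_*$ and $M_*$ refer to the ground state charges, so that $\sum_i1/s_i=2\kappa$. Put

$$\Lambda=\sum_i(s_1/s_i)^3\ge1.$$

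We first derive a virial estimate. Let $\varrho=x_1^2\prod_je^{-\Omega(u_j)}$, where $\Omega$ is analytic and $\Omega'=2w_*+O(s^{-2})$ on $[\lambda_N,\lambda_1]$. Denote the normalized average with weight $\varrho$ by $\langle\cdot\rangle_\varrho$.

The divergence of $\varrho\,\nabla\sum_j2/s(u_j)$ integrates to zero. Using eqs.(4) and (13), and $x_1^2\propto\prod_j(\lambda_1-u_j)$, we obtain

$$
\Big\langle\sum_jc_j\Big[\frac{\kappa M_*(u_j)}{z-u_j}+O\Big(\frac1{s_1(z-u_j)(\lambda_1-u_j)}\Big)\Big]\Big\rangle_\varrho=0.
$$

Both sums are evaluated by eq.(3). Since $\kappa M_*(z)=\Lambda/2s_1^3$, the outcome is

$$
|2\kappa s_1-\Lambda Q|\le CQ,\qquad Q=\Big\langle\frac1{s_1^2M_x(z)}\Big\rangle_\varrho\ge1. \tag{18}
$$

Consider the trial state $\tilde\Psi=\Psi_0\,x_1\prod_j(s(u_j)+s_1)^{-1}$. The extra factor in each variable has logarithmic derivative $-\delta$, where $\delta(u)=s_1/[2s(\lambda_1-u)]$. Therefore

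$$
\frac{(K-k_0)\tilde\Psi}{\tilde\Psi}=4\sum_jc_j\big[(g-2w)\delta+\delta'-\delta^2\big](u_j).
$$

By eq.(13) the bracket equals

$$
\sum_{i\ge2}\frac{s_1}{4s_i(u-\lambda_i)(\lambda_1-u)}-\frac1{4s^2(s+s_1)^2}+\frac\delta{2s^2}-2(w-w_*)\delta .
$$

By eq.(3) the first sum contributes exactly $\sum_{i\ge2}s_1/s_i=2\kappa s_1-1$. By eq.(15) the other terms are $O(1/[s^2(\lambda_1-u)])$, and they contribute $O(1/[s_1^2M_x(z)])$.

Average with the weight $\varrho=\Psi_1\tilde\Psi$, which is admissible by eq.(15). This gives $k_1-k_0=2\kappa s_1+O(Q)$. With eq.(18),

$$
\Delta=\frac{s_1}{\sqrt I}\,\big[1+O(1/\Lambda)\big]\qquad\text{if }\Lambda\ge C. \tag{19}
$$

When $\Lambda$ is not large, tunnelling must be taken into account. On $[\lambda_2,\lambda_1]$ define

$$V(u)=-2\ln|\psi_0(u)|-\tfrac12\sum_{i\ge3}\ln(u-\lambda_i).$$

This function is convex by eq.(6). By eqs.(13) and (15),

$$
V'(u)=\frac1{2s_1(s_1+s)}-\frac s2\sum_{i\ge3}\frac1{s_i(u-\lambda_i)}+O(s^{-2}). \tag{20}
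$$

Let $B=V(\lambda_1)-\min V$, $\gamma=\lambda_1-\lambda_2$ and $L=10+\gamma\max|V'|$. We show that, for every sample,

$$
c\,\frac{\kappa s_1^3}{s_2^2\Lambda}\,e^{-B}\le2IN\Delta\le C\,\frac{WL^4}{\gamma}\,e^{-B}. \tag{21}
$$

Put $u_1=\lambda_2+\gamma\sin^2\theta$ and $P(t)=\prod_{j=2}^{N-1}(t-u_j)/(t-\lambda_{j+1})$. Then $|\nabla\theta|^2=1/P(u_1)$. On each orthant, $\Psi_0^2dx$ is $e^{-V}P(u_1)\,d\theta$ times a measure in $u_2,\dots,u_{N-1}$. Interlacing gives

$$
\frac{u_1-\lambda_2}{W}\le P(u_1)\le P(z)\le s_2^2M_x(z).
$$

The difference $k_1-k_0$ is the minimum of $\int|\nabla h|^2\Psi_0^2/\int h^2\Psi_0^2$ over functions $h$ that vanish at $x_1=0$.

For the upper bound take $h=\min\{1,L(\pi/2-\theta)\}$. The $\theta$ integral in the numerator is at most $CLe^{-V(\lambda_1)}$. In the denominator keep an interval of length $1/L$ that lies in $[1/L,\pi/2-1/L]$ and within $2/L$ of the minimum of $V$. It contributes at least $c\gamma W^{-1}L^{-3}e^{-\min V}$.

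For the lower bound take the minimizer $h=\Psi_1/\Psi_0$, which vanishes at $\theta=\pi/2$. Convexity in $u$ gives $V(\theta')-V(\theta)\le B$ for $\theta'>\theta$. By Cauchy–Schwarz,

$$\int e^{-V}(\partial_\theta h)^2d\theta\ge\frac4{\pi^2}e^{-B}\int e^{-V}h^2d\theta.$$

Integrating over the other variables, with $\varrho=\Psi_1^2$, we find

$$k_1-k_0\ge ce^{-B}\langle1/P(u_1)\rangle_\varrho\ge ce^{-B}Q\,s_1^2/s_2^2.$$

Eq.(18) gives $Q\ge c\kappa s_1/\Lambda$, which completes the proof of eq.(21).

## 3. Results

Now let $J$ belong to the Gaussian orthogonal ensemble, with variance $1/N$ off the diagonal and $2/N$ on it. Let $\rho$ be the semicircle law on $[-2,2]$. We write $O_P(A_N)$ for a quantity whose ratio to $A_N$ is tight. We use the following known facts.

* *Rigidity* [14]. For each $\varepsilon>0$, with probability tending to one, every $\lambda_i$ lies within $N^{-2/3+\varepsilon}\min(i,N+1-i)^{-1/3}$ of its quantile under $\rho$.
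* *Edge limit* [15]. For fixed indices, the variables $a_i=N^{2/3}(\lambda_i-2)$ converge jointly in law to the Airy points. These are almost surely distinct, and the first has the continuous Tracy–Widom law ${\rm TW}_1$.
* *Large deviations* [16]. The eigenvalue $\lambda_1$ obeys a large deviation principle with speed $N$. The rate is ${\cal I}(\lambda)=\frac12\int_2^\lambda\sqrt{y^2-4}\,dy$ for $\lambda\ge2$, and is infinite below $2$. The empirical law deviates from $\rho$ only with speed $N^2$.

**Quenched free energy.** For $z\ge2$, and with $\omega=\sqrt{(2-\lambda)/I}$, define

$$
\phi(z)=\int\varphi(z-\lambda)\,d\rho-\frac z2-\frac1{8I},\qquad f=\max_{z\ge2}\phi(z),\qquad
q=\Big[1-\int\frac{\coth(\omega/2T)}{2I\omega}\,d\rho\Big]_+. \tag{22}
$$

Thus $q=[-2\phi'(2)]_+$. We call the maximizer $z_\infty$. The glass phase is the region $q>0$. At $T=0$ we have $q=[1-\sqrt{I_c/I}]_+$, with the known value $I_c=16/9\pi^2$.

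*For every $I>0$, $T\ge0$ and $\varepsilon>0$, with probability tending to one,*

$$
F_N=Nf-\frac q2\,N(\lambda_1-2)+O(N^\varepsilon). \tag{23}
$$

*In the glass phase, $N^{-1/3}(F_N-Nf)$ therefore converges in law to $-\frac q2{\rm TW}_1$.*

To prove this, note that $0<\varphi'(y)\le C'/y$ and $|\varphi''(y)|\le C'/y^2$ for bounded $y$. Let $z_0=2+N^{-2/3+2\varepsilon}$. For $z_0\le z\le C'$, rigidity gives ${\cal F}(z)=N\phi(z)+O(N^{C\varepsilon})$.

For $\lambda_1<z\le z_0$, bound each of the first $N^{4\varepsilon}$ terms of ${\cal F}'$ by $C'/(z-\lambda_1)$, and use rigidity for the others. This gives

$${\cal F}'(z)=N\phi'(2)+O\big(N^{C\varepsilon}/(z-\lambda_1)\big).$$

The function $\phi$ differs from its tangent at $2$ by $O((z-2)^{3/2})$. Continue it by that tangent below $2$. Then ${\cal F}=N\phi+O(N^{C\varepsilon})$ on all of $[\lambda_1+1/N,C']$. Since ${\cal F}'\ge-N/2$, the omitted interval changes the maximum by at most $\frac12$. Eq.(17) now gives eq.(23).

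Apart from the shift $-1/8I$, which comes from the strict constraint, $f$ is eq.(34) of ref. [1] with $z=2\mu$ and unit coupling. The normalization constant chosen there by matching to the classical limit is fixed here to ${\cal N}=\frac12$.

**Overlap.** The proof of eq.(23) used only rigidity. It therefore survives a displacement of any one eigenvalue by $\pm N^{-3/4}$. With probability tending to one, this displacement does not change which eigenvalue is largest.

Now $F_N$ is concave in $\lambda_i$, with derivative $-N\langle x_i^2\rangle/2$. Difference quotients give $\langle x_i^2\rangle=q\delta_{i1}+O(N^{-1/4+\varepsilon})$, uniformly in $i$. For two replicas, parity and $\sum_i\langle x_i^2\rangle=1$ then give

$$
\langle(x\cdot x')^2\rangle=\sum_i\langle x_i^2\rangle^2\longrightarrow q^2\quad\text{in probability}. \tag{24}
$$

The mean overlap vanishes by symmetry, in agreement with ref. [1], but the overlap itself does not.

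**Annealed free energy.** With a fixed multiplier $\mu$, the partition function is infinite whenever $\lambda_1\ge2\mu$, so its disorder average does not exist. With the strict constraint it does. *For $T>0$,*

$$
f_{\rm ann}:=-\lim_{N\to\infty}\frac TN\ln\mathbb EZ=\min_{\lambda\ge2}\Big[\max_{z\ge\lambda}\phi(z)+T{\cal I}(\lambda)\Big]. \tag{25}
$$

Indeed, comparison with $J=0$ gives $Z\le e^{C'N+N\|J\|/2T}$. Also ${\rm Prob}(\|J\|>A)\le e^{-cNA^2}$ for large $A$. We may thus restrict to bounded $\|J\|$ and to empirical laws arbitrarily close to $\rho$.

In eq.(17), the restriction $z\ge\max(\lambda_1,2)+\eta$ costs at most $N\eta$ on this set, and it removes the singularity of $\varphi$. Letting $\eta\to0$, we see that $F_N/N$ is uniformly approximated by the maximum of $\phi$ over $z\ge\max(\lambda_1,2)$. Varadhan's lemma gives eq.(25).

Consequently *the annealed average is exact if and only if*

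$$
T{\cal I}(\lambda)\ge f-\phi(\lambda)\qquad\text{for all }\lambda\ge z_\infty. \tag{26}
$$

Three cases can be read off.

* The condition holds for all $I$ when $T\ge1$. Indeed $\varphi'(y)\ge T/2y$ gives $\phi'+T{\cal I}'\ge\frac T4(\lambda+\sqrt{\lambda^2-4})-\frac12\ge0$.
* It fails whenever $q>0$. Near $\lambda=2$ the left side is of order $(\lambda-2)^{3/2}$, while the right side is linear.
* It fails for every $I$, including $I<I_c$, when $T$ is small enough. Indeed $\phi(\lambda)\to-\infty$ as $\lambda\to\infty$, uniformly for $T\le1$, so one can fix a large $\lambda$ and let $T\to0$.

The saddle point of ref. [1] thus gives the quenched free energy even where annealing is invalid.

**Gap in the paramagnet.** Since $\langle\Psi_1|x_1|\Psi_0\rangle\ne0$, the gap is the lowest frequency in the local susceptibility at $T=0$. For fixed $I<I_c$ we have $z_\infty>2$. Rigidity gives $z=z_\infty+O(N^{-1+\varepsilon})$, and $\Lambda$ is of order $N$. By eq.(19),

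$$
\Delta=\sqrt{(z_\infty-\lambda_1)/I}+O_P(N^{-1+\varepsilon}). \tag{27}
$$

The limit is the threshold of the susceptibility found in refs. [1,3]. The fluctuations around it are Tracy–Widom, of size $N^{-2/3}$.

**Gap in the glass.** Put ${\cal L}=(\ln N)/3\pi$. The Appendix shows that, uniformly for $0\le z-\lambda_1=O_P(N^{-2/3})$ and $\lambda_2\le u\le z$,

$$
\sum_{i\ge2}\frac1{s_i}=\frac{8N}{3\pi}-(z-2)N{\cal L}+O_P(N^{1/3}),\qquad
\sum_{i\ge3}\frac1{s_i(u-\lambda_i)}=2N{\cal L}+O_P(N). \tag{28}
$$

If $s_1=O_P(N^{-1/3}/{\cal L})$, integration of eq.(20) therefore gives

$$
V(\lambda_1)-V(u)=\frac s{s_1}-\frac23N{\cal L}s^3+O_P\Big(1+\ln\frac{s_2}{s_1}\Big),\qquad s_1\le s\le s_2. \tag{29}
$$

For fixed $I>I_c$, eqs.(10) and (28) give $1/s_1=2N(\sqrt I-\sqrt{I_c})+O_P(N^{1/3}\ln N)$. Hence $B=\sqrt\gamma/s_1+O_P(\ln N)$. The prefactors in eq.(21) lie between fixed powers of $N$, so

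$$
-\ln\Delta=2(\sqrt I-\sqrt{I_c})\,N^{2/3}\sqrt{a_1-a_2}+O_P(\ln N). \tag{30}
$$

**Gap in the critical window.** Fix a real $\tau$ and set

$$
\sqrt I=\sqrt{I_c}+\frac{\tau\ln N}{6\pi N^{2/3}},\qquad b=a_1+\tau .
$$

By the edge limit, $b$, $1/b$ and $1/(a_1-a_2)$ are tight. In terms of $\zeta=N^{1/3}s_1$, eqs.(10) and (28) read

$$
1/\zeta=(b+\zeta^2){\cal L}+O_P(1). \tag{31}
$$

The use of eq.(28) is legitimate, because $\sum1/s_i$ decreases with $z$ and is already below $2\kappa$ at $\zeta^2=|b|+1$.

If $b<0$, eq.(31) forces $\zeta^2=-b+O_P(1/{\cal L})$. The second sum in eq.(28), taken at $u=z$, shows that $\Lambda$ is of order $\ln N$. Eq.(19) gives

$$
\Delta=\frac{3\pi}4\sqrt{-b}\;N^{-1/3}\big[1+O_P(1/\ln N)\big]\qquad(b<0). \tag{32}
$$

If $b>0$, eq.(31) gives $1/\zeta=b{\cal L}+O_P(1)$. Then $\Lambda=O_P(1)$ and $L=O_P({\cal L}^2)$, so both prefactors in eq.(21) are $N^{2/3}$ up to powers of $\ln N$. With $s=N^{-1/3}\sigma$, eq.(29) becomes

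$${\cal L}\,\big(b\sigma-\tfrac23\sigma^3\big)+O_P(\ln\ln N).$$

We obtain $B$ by maximizing over $\zeta\le\sigma\le\sqrt{a_1-a_2+\zeta^2}$. The result is

$$
\boxed{\;-\ln\Delta=\Big[\frac13+\frac{\sigma}{3\pi}\Big(b-\frac23\sigma^2\Big)\Big]\ln N+O_P(\ln\ln N),\qquad
\sigma^2=\min\Big(\frac b2,\;a_1-a_2\Big)\qquad(b>0).\;} \tag{33}
$$

*Thus $-\ln\Delta/\ln N$ converges in law to a nondegenerate random exponent.* The exponent equals $\frac13$ with probability ${\rm Prob}({\rm TW}_1<-\tau)$, which is about $0.83$ at $I=I_c$. Otherwise it is strictly larger.

The mean constraint misses this effect. Its lowest frequency $s_1/\sqrt I$ is of order $N^{-1/3}/\ln N$ when $b>0$.

The limiting exponent is unbounded. The second Airy point is stochastically dominated by ${\rm TW}_2$, because the alternate eigenvalues of two superposed orthogonal ensembles form a unitary one [17]. Moreover $\ln{\rm Prob}({\rm TW}_\beta>A)\sim-\frac23\beta A^{3/2}$ [15]. Hence the event $a_1>A$, $a_2<A-1$ has positive limiting probability for all large $A$. It follows that *throughout the critical window $\mathbb E[1/\Delta]$ grows faster than every power of $N$.*

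## 4. Conclusions

Each level of the strict quantum spherical model is the ground state of a system with added charges. The zeros of its separated wave function follow the continuum distribution up to a bounded shift of index. These two facts control the free energy and the gap of an arbitrary sample.

For the spin glass, the free energy of Menezes and Theumann is the quenched one at all temperatures, up to the constants discussed in sect.3. Its leading correction in the glass phase is Tracy–Widom. Annealing is exact only under condition (26).

At the quantum critical point the gap exponent does not self-average. For typical $b>0$ its excess over $\frac13$ is small, so it would be hard to detect at sizes like those of ref. [9]. We have not shown that the same effect occurs for Ising spins. The order one fluctuations of the free energy in the paramagnet also lie beyond the accuracy of eq.(17).

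## 5. Appendix

**Location of the zeros.** Let $\psi\not\equiv0$ be a real entire solution of eq.(5), with total charge $\alpha$. The standard asymptotics at an irregular singular point [18] give, for ${\rm Re}\,v\ge0$ and some $A\ne0$,

$$
\psi(v^2)=v^{1/2-\alpha}\big[Ae^{i\kappa v}(1+o(1))+\bar Ae^{-i\kappa v}(1+o(1))\big].
$$

So $\psi$ has order $\frac12$ and is a constant times the product over its zeros. By Rouché's theorem and conjugation symmetry, all but finitely many zeros are positive, with $\sqrt{t_m}\sim\pi m/\kappa$.

The indicial equation excludes a zero at any $y_a$, and zeros at regular points are simple. Evaluating eq.(5) at a zero gives eq.(6). A nonreal zero with maximal imaginary part would violate the imaginary part of eq.(6). A leftmost zero lying below all the charges would violate its sign. After the nodes are divided out, all zeros therefore exceed $\lambda_1$.

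**Proof of eq.(14).** Define $\Theta(\xi)>0$ by $\nu(z+\Theta(\xi))=\xi$, and let ${\cal D}=(t-z)\,d/dt$. With $v=\sqrt{t-z}/s_a$,

$${\cal D}(v-\arctan v)=\frac{v^3}{2(1+v^2)}.$$

Each term of $\nu$, and hence $\nu$ itself, thus satisfies $\frac12\nu\le{\cal D}\nu\le\frac32\nu$ and $|{\cal D}^2\nu|+|{\cal D}^3\nu|\le C\nu$. For the inverse function this means

$$
\tfrac23\Theta\le\xi\Theta'\le2\Theta,\qquad \xi^2|\Theta''|+\xi^3|\Theta'''|\le C\Theta .
$$

Fix $\xi>0$ and consider the function of $\xi'>0$

$$
\frac1{\Theta(\xi)-\Theta(\xi')}+\frac{\mathbf 1\{|\xi'-\xi|<\xi/2\}}{\Theta'(\xi)(\xi'-\xi)} .
$$

It is bounded by $C/\Theta(\xi)$. Inside the window its derivative is at most $C/[\xi\Theta(\xi)]$ in modulus, and on each side of the window it is monotone. Its total variation is therefore at most $C/\Theta(\xi)$. Its sum over a unit lattice differs from its integral by at most a constant times this amount.

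The added term is odd about $\xi$, so it cancels in both the sum and the principal value integral. By eq.(13), for an absolute constant $C_0$,

$$
\Big|\sum_{l>-\xi,\;l\ne0}\frac1{\Theta(\xi)-\Theta(\xi+l)}+\frac12g(z+\Theta(\xi))\Big|\le\frac{C_0}{\Theta(\xi)} . \tag{34}
$$

Let $t_1>z$, and let the $t_m$ satisfy eq.(6) with either $g$ or $g+1/(t-\lambda_1)$. The second case covers $\psi_1$, since adding a charge increases the root of eq.(10). Denote by $\hat z,\hat\nu,\hat\Theta$ the objects built from the same charges and a nearby value $\hat\kappa$.

First take $\hat\kappa<\kappa$. Then $\hat\nu(t_m)-m\to-\infty$, so this sequence attains its maximum $A$ at some $m$. Suppose $A>0$. We have $t_l\le\hat z+\hat\Theta(l+A)$ for all $l$, with equality at $l=m$. Hence

$$
\frac1{t_m-t_l}\le\frac1{\hat\Theta(m+A)-\hat\Theta(l+A)}\qquad(l\ne m).
$$

The sum in eq.(34), taken at $\xi=m+A$, contains all the right-hand sides. It also contains at least $A$ further terms, each at least $1/(t_m-\hat z)$. Comparison with eq.(6) gives $A\le C_0+\frac12$.

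Next take $\hat\kappa>\kappa$, so that $\hat z<z<t_1$. Now $m-\hat\nu(t_m)$ attains its maximum $A$ at some $m>A$. Suppose $A\ge1$. For $l>A$ we have $t_l\ge\hat z+\hat\Theta(l-A)$, with equality at $l=m$.

These terms of eq.(6) dominate the terms of eq.(34) at $\xi=m-A$. Each of the remaining $\lfloor A\rfloor$ terms of eq.(6) is at least $1/(t_m-\hat z)$. Hence $\lfloor A\rfloor\le C_0+\frac12$. Letting $\hat\kappa\to\kappa$ in both bounds proves eq.(14).

**Proof of eq.(28).** The optimal local law [19] implies that, for a constant $\eta_0>0$,

$$
\mathbb E\Big|\sum_i\frac1{\xi-\lambda_i}-N\int\frac{d\rho}{\xi-\lambda}\Big|\le\frac C{{\rm Im}\,\xi}
\qquad\text{if } 0<{\rm Im}\,\xi\le\eta_0,\quad|{\rm Re}\,\xi|\le2+{\rm Im}\,\xi .
$$

For ${\rm Im}\,\xi>\eta_0$, the same difference is $O(N^\varepsilon/({\rm Im}\,\xi)^2)$ on the rigidity event.

Put $\eta=N^{-2/3}$ and $\xi=2+i\eta$. Insert these bounds in the representation

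$$y^{-1/2}=\frac{e^{i\pi/4}}\pi\int_0^\infty\frac{dv}{\sqrt v\,(y+iv)},\qquad {\rm Im}\,y>0.$$

On the rigidity event, the difference between $\sum_i(\xi'-\lambda_i)^{-1/2}$ and its semicircle value then has mean modulus $O(\eta^{-1/2})$, uniformly for $|\xi'-\xi|\le\eta/4$. Cauchy's formula gives the error $O_P(\eta^{-3/2})$ for the power $-\frac32$.

The density of $\rho$ at $2-y$ is $\sqrt{y(4-y)}/2\pi$. Hence, as $v\to0$,

$$\int\frac{d\rho}{(2-\lambda)^{1/2}}=\frac8{3\pi},\qquad \int\frac{d\rho}{(2+iv-\lambda)^{3/2}}=\frac1\pi\ln\frac1v+O(1).$$

It follows that

$$
\sum_i(\xi-\lambda_i)^{-1/2}=\frac{8N}{3\pi}-i\eta N{\cal L}+O_P(N^{1/3}),\qquad
\sum_i(\xi-\lambda_i)^{-3/2}=2N{\cal L}+O_P(N).
$$

The terms $i=1,2$ fit within these errors. The local law also gives

$$\sum_i|\xi-\lambda_i|^{-5/2}\le\eta^{-3/2}\Big|{\rm Im}\sum_i(\xi-\lambda_i)^{-1}\Big|=O_P(\eta^{-5/2}).$$

Finally, $\eta/(\lambda_1-\lambda_2)$ and $\eta/(\lambda_2-\lambda_3)$ are tight. Taylor's formula therefore gives, uniformly in $i\ge2$ and $i\ge3$ respectively,

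$$
\frac1{s_i}=(\xi-\lambda_i)^{-1/2}-\frac{z-\xi}2(\xi-\lambda_i)^{-3/2}+O_P\big(\eta^2|\xi-\lambda_i|^{-5/2}\big),
$$

$$
\frac1{s_i(u-\lambda_i)}=(\xi-\lambda_i)^{-3/2}+O_P\big(\eta|\xi-\lambda_i|^{-5/2}\big).
$$

Summing over $i$ proves eq.(28).
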